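\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbG}{\mathbb G}\newcommand{\bbP}{\mathbb P}
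\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}\newcommand{\fu}{\mathfrak u}
\newcommand{\one}{\mathbf 1}\newcommand{\too}{\longrightarrow}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\NMot}{\mathrm{NMot}}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\Dqc}{\mathcal D_{\mathrm{Qcoh}}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofiber}

\begin{document}

\title{Motivic Atiyah-Segal completion theorem for arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a linear algebraic group over a field of characteristic zero, acting on $X$, and let $E$ be a localizing invariant. We compare the derived completion of $E([X/G])$ at the augmentation ideal with the Borel construction, with no condition on the stabilizers. We prove that the two agree for every action when $E$ is $\bbA^1$-homotopy invariant. When $G$ is reductive and $X$ is projective over an affine scheme, we prove that they agree for \emph{every} localizing invariant if $X$ is smooth, and for algebraic $K$-theory, the cyclic homology theories and all truncating invariants if $X$ is singular or derived. In particular, the completion theorem holds for the algebraic $K$-theory of quotient stacks with a good moduli space. We also show that it fails for a suitable localizing invariant on a fat point with a $\GL_2$-action.
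\end{abstract}

\maketitle

\section{Statement of results}

Let $k$ be a field of characteristic zero. Let $U\colon \mathrm{dgcat}(k)_\infty\to\NMot(k)$ be the universal functor on dg categories, up to Morita equivalence, which preserves filtered colimits and turns short exact sequences into cofiber sequences \cite{BGT}. By a \emph{localizing invariant} $E$ we mean the composite of $U$ with an exact functor $\NMot(k)\to\cD$, also written $E$, where $\cD$ is a stable $\infty$-category with countable limits. This covers the functors satisfying conditions (C1) and (C3) of \cite{TV}. It covers nonconnective $K$-theory $K$, Hochschild homology $HH$, and the cyclic theories $HC$, $HC^-$ and $HP$. We call $E$
\begin{itemize}
\item \emph{$\bbA^1$-homotopy invariant} if $E(\cC)\to E(\cC[t])$ is an equivalence for every dg category $\cC$;
\item \emph{truncating} if $E(\Lambda)\to E(H_0\Lambda)$ is an equivalence for every connective dg algebra $\Lambda$.
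\end{itemize}
For a stack $\cX$ we put $E(\cX):=E(\perf(\cX))$.

Let $G$ be a linear algebraic group over $k$. A \emph{$G$-space} is a derived algebraic space $X$ with a $G$-action, whose classical truncation is of finite type, whose homotopy sheaves are coherent, and for which $[X/G]$ is perfect. The last condition means that $[X/G]$ has affine diagonal and that $\Dqc([X/G])$ is compactly generated by perfect complexes \cite{BFN}. It holds for every separated scheme covered by $G$-quasi-projective open subschemes \cite[Thm.~B]{HR}.

Two objects are attached to these data. The algebraic one is the derived completion $E([X/G])^\wedge_{I_G}$ at the augmentation ideal $I_G$ of the representation ring $R(G)$. The geometric one is the \emph{Borel construction}
\[
E_G(X):=\Tot E(X'\times \GL_n^\bullet),\qquad X':=\GL_n\times^GX,
\]
formed from the \v Cech nerve of $X'\to[X/G]$ for an embedding $G\subset\GL_n$. Since $\GL_n$-torsors are Zariski-locally trivial, $E_G(X)$ is the limit of $E(R)$ over all maps $\Spec R\to[X/G]$ from derived affine schemes. In particular, it does not depend on the embedding. For $\bbA^1$-homotopy invariant $E$ it agrees with the limit $\lim_jE(X\times^GU_j)$ over an admissible gadget, which is the model used in \cite{TV}; see \cite[Prop.~4.2.3]{MV} and \cite[Thm.~3.6]{KR}. Pull-back induces a morphism (see \S\ref{sub:defect})
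\[
\theta\colon E([X/G])^\wedge_{I_G}\too E_G(X).
\]

\begin{definition}
A $G$-space $X$ is \emph{projective-over-affine} if it has an equivariant closed immersion into $\bbP(V)\times W$ for some finite-dimensional representations $V$ and $W$. It is \emph{locally projective-over-affine} if there is a $G$-invariant map $X\to Y$, with $Y$ a quasi-compact (derived) algebraic space with affine diagonal, such that $X\times_YY'$ is projective-over-affine for every \'etale map $Y'\to Y$ with $Y'$ affine.
\end{definition}

Affine $G$-schemes and linearized projective $G$-schemes are projective-over-affine. Reductive groups are not assumed to be connected or split. Here is the main result.

\begin{theorem}[Completion theorem]\label{thm:main}
Let $G$ be a linear algebraic group, $X$ a $G$-space, and $E$ a localizing invariant. The morphism $\theta$ is an equivalence in each of the following cases:
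\begin{itemize}
\item[(i)] $E$ is $\bbA^1$-homotopy invariant.
\item[(ii)] $G$ is reductive, and $X$ is smooth and locally projective-over-affine.
\item[(iii)] $G$ is reductive, $X$ is locally projective-over-affine, and $E$ is either truncating, or $K$, or one of $HH$, $HC$, $HC^-$, $HP$ (relative to $k$ or to $\bbQ$).
\end{itemize}
\end{theorem}

Item (i) has no hypothesis on the action, item (ii) has none on the invariant, and item (iii) has none on the singularities. None of them restricts the stabilizers.

On homotopy groups, the classical completion theorem fails in general, already for $K$-theory \cite{Krishna}. For smooth projective schemes it holds, and $\bbA^1$-homotopy invariance is again unnecessary. Put $\pi_{o,m}:=\mathrm{Hom}_{\mathrm{Ho}(\cD)}(o[m],-)$ for $o\in\cD$ and $m\in\bbZ$.

\begin{theorem}[Classical completion]\label{thm:classical}
Let $G$ be a connected split reductive group and $X$ a smooth projective $G$-scheme. For every localizing invariant $E$ we have $\pi_{o,m}E_G(X)\simeq(\pi_{o,m}E([X/G]))^\wedge_{I_G}$, where the right-hand side is the classical completion.
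\end{theorem}

One would like to merge items (ii) and (iii) into one statement about all invariants and all singularities. That statement is false, and the hypotheses on $G$ and $X$ cannot be omitted either.

\begin{theorem}[Counterexamples]\label{thm:sharp}
The morphism $\theta$ is not an equivalence in the following cases:
\begin{itemize}
\item[(i)] $G=\GL_2$, $X$ is the spectrum of the square-zero extension $k\oplus\mathrm{End}(k^2)$, and $E=HH\otimes_kk[\beta^{\pm1}]$ with $|\beta|=2$.
\item[(ii)] $E=HH$, and either $G=\bbG_a$ and $X=\Spec k$, or $G=\mathrm{SL}_2$ and $X=\bbA^2\setminus\{0\}$.
\end{itemize}
\end{theorem}

The example in item (ii) is due to Elmanto-Kubrak-Sosnilo \cite[\S1.1]{EKS}. They show that its product with the dual numbers is a counterexample for $K$-theory.

\begin{remark}[Earlier work]
Following Thomason \cite{Thomason} and Krishna \cite{Krishna}, Tabuada and Van den Bergh \cite{TV} proved that $\theta$ is an equivalence when $E$ is $\bbA^1$-homotopy invariant, $X$ is smooth and filtrable, and $G$ is a split torus. They passed to linearly reductive groups with a split maximal torus by assuming that $E$ has equivariant Gysin sequences (their condition (C4)). The $K$-theory of coherent sheaves was treated for general actions by Carlsson-Joshua \cite{CJ} and Krishna-Nath \cite{KN}.

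For perfect complexes on singular spaces, the strongest results that we know of assume that all stabilizers are \emph{nice}, i.e., that their identity components are tori. Under this assumption, \cite{EKS} treats $K$-theory, Hochschild homology and its cyclic variants, and the invariants which are both truncating and $\bbA^1$-homotopy invariant, while \cite{KN} treats homotopy $K$-theory. A statement for the homotopy $K$-theory of normal quasi-projective schemes, with a different completion, appears in \cite{CJP}; see the discussion in \cite[\S1.3]{KN}. Without homotopy invariance, the case of $B\GL_n$ follows from \cite{AHI}. A statement for the Hochschild homology of smooth $G$-schemes appears in \cite[\S1.5]{KN}. We do not use it, and Theorem \ref{thm:sharp}(ii) shows that it needs a hypothesis on $X$.

Positive characteristic is not treated here, except for split tori (Remark \ref{rk:torus}).
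\end{remark}

\begin{remark}[Strategy of proof]
The theorem holds for formal reasons over the classifying stack of a maximal torus $T$, and the flag variety reduces us to a Borel subgroup $B$. The difficulty is the affine bundle $BT\to BB$, which has no local sections. For item (i) we split it in noncommutative motives by raising a line bundle to the power $t$. For item (ii) we cover each Kempf-Ness stratum by a smooth chart over which the bundle has a section, and show by weights that the \v Cech nerve of the chart is motivically constant. Item (iii) follows from item (ii), resolution of singularities, and an invariant-theoretic vanishing result for Hochschild homology.
\end{remark}

\section{Applications}

\subsection{Algebraic $K$-theory of moduli stacks}

\begin{corollary}\label{cor:gms}
Let $\cX=[X/\GL_n]$ be a quotient stack of finite type, with affine diagonal, which has a good moduli space in the sense of \cite{Alper}. Then
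\[
K(\cX)^\wedge_{I_{\GL_n}}\simeq\lim_{\Spec R\to\cX}K(R).
\]
If $\cX$ is smooth, the same holds for every localizing invariant.
\end{corollary}

\begin{proof}
Let $Y$ be the good moduli space. The map $X\to Y$ is affine, and $Y$ inherits an affine diagonal from $\cX$. Hence $\cX$ is perfect \cite[Thm.~B]{HR} and $X$ is locally projective-over-affine. Apply Theorem \ref{thm:main}(ii)-(iii).
\end{proof}

The corollary applies to the stacks of Gieseker semistable sheaves with fixed Hilbert polynomial on a projective scheme, and to the stacks of semistable representations of a quiver with relations. Theorem \ref{thm:main}(iii) also covers derived character stacks of finite complexes. The stabilizer of an object $F\oplus F$ contains $\GL_2$, so these stacks rarely have nice stabilizers. By \cite[\S1.1]{EKS}, the right-hand side above is the completion of $K(\cX)$ for the motivic filtration defined there. That completion is therefore the $I_{\GL_n}$-adic one.

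\subsection{$\bbA^1$-homotopy invariants}
Theorem \ref{thm:main}(i) applies to homotopy $K$-theory, algebraic and \'etale $K$-theory with coefficients, semi-topological and topological $K$-theory, and periodic cyclic homology. In characteristic zero, the spectrum-level equivalences of \cite[\S2]{TV} thus hold for every linear algebraic group and every $G$-space.

\subsection{Pro-motives}
The inclusion $\NMot(k)\subset\mathrm{Pro}(\NMot(k))$ defines a localizing invariant. For this invariant, Theorem \ref{thm:main}(ii) says that the completion tower and the tower of partial totalizations are equivalent as pro-motives.

\section{Noncommutative motives over a classifying stack}\label{sec:motives}

\subsection{Relative motives}
For a perfect stack $\cY$, let $\NMot(\cY)$ be the $\infty$-category of localizing motives of $\perf(\cY)$-linear categories \cite{HSS}. It is stable and presentably symmetric monoidal, the universal functor $U$ is symmetric monoidal, and $K_0(\cY)$ acts on the unit $\one$. We have $U(\cY_1)\otimes U(\cY_2)\simeq U(\cY_1\times_\cY\cY_2)$ for perfect stacks $\cY_1$ and $\cY_2$ over $\cY$ \cite[Thm.~1.2]{BFN}. A map $\cY'\to\cY$ induces a forgetful functor $\NMot(\cY')\to\NMot(\cY)$ satisfying the projection formula. We evaluate $E$ on a relative motive by first forgetting down to $\NMot(k)$.

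Put $U_G(X):=U([X/G])\in\NMot(BG)$. If $X$ is $G$-quasi-projective and $S\subset X$ is closed and $G$-stable, let $U_G(X)_S$ be the motive of the perfect complexes supported on $S$. It depends only on a neighborhood of $S$ and is the fiber of $U_G(X)\to U_G(X\setminus S)$; this follows from the compact generation with supports in \cite[Thm.~B]{HR}. Consequently, we have Mayer-Vietoris squares, with or without supports.

Given elements $y=(y_1,\dots,y_r)$ of $K_0(\cY)$, consider the tower
\[
\kappa_j(y):=\textstyle\bigotimes_i\cofib(y_i^j\colon\one\to\one),\qquad j\geq1.
\]
The derived completion of $E(M)$ at the ideal $(y)$ is $\lim_jE(M\otimes\kappa_j(y))$. Each $y_i$ acts nilpotently on $\kappa_j(y)$, and $\kappa_j(y)$ lies in the thick subcategory generated by $\kappa_1(y)$. Moreover:
\begin{equation}\label{eq:pro}
\text{if every $y_i$ acts nilpotently on $M$, then $M\to\{M\otimes\kappa_j(y)\}_j$ is a pro-equivalence.}
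\end{equation}
Indeed, for $r=1$ the fiber is the tower with terms $M$ and transition maps $y_1$, and the general case follows by induction. It follows that the pro-object $\{\kappa_j(y)\}_j$ depends only on the radical of $(y)$.

\subsection{The defect}\label{sub:defect}
Let $G\subset\GL_n$. The ideals $I_G$ and $I_{\GL_n}R(G)$ define the same topology \cite[Cor.~6.1]{EG}, so we may replace $(G,X)$ by $(\GL_n,\GL_n\times^GX)$. This preserves smoothness. If $G$ is reductive, it also preserves the property of being locally projective-over-affine, because $\GL_n\times^G(\bbP(V)\times W)$ is equivariantly projective over the affine scheme $\GL_n\times^GW$.

\emph{From now on, until the end of \S\ref{sec:iii}, we take $G=\GL_n$}, with diagonal torus $T$ and Borel subgroup $B$. The ideal $I:=I_G$ is generated by the elements $x_i:=[\Lambda^ik^n]-\binom ni$. Put $\kappa_j:=\kappa_j(x)$ and $\kappa:=\kappa_1$. Let $A:=U_G(G)$ be the commutative algebra defined by $\Spec k\to BG$. For $M\in\NMot(BG)$, put
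\[
E(M)^\wedge_I:=\lim_jE(M\otimes\kappa_j),\qquad E_G(M):=\Tot E(M\otimes A^{\otimes(\bullet+1)}).
\]
For $M=U_G(X)$ these are the two sides of $\theta$. The $x_i$ act by zero on $A$, so $E_G(M)\simeq\lim_jE_G(M\otimes\kappa_j)$ by \eqref{eq:pro}. This defines $\theta\colon E(M)^\wedge_I\to E_G(M)$. We call its fiber $\Phi_E(M)$ the \emph{defect}, and put $\Phi_E(X):=\Phi_E(U_G(X))$. The defect is exact in $M$ and commutes with limits in $E$.

\begin{lemma}\label{lem:criterion}
We have $\Phi_E(M)=0$ if and only if $E(M\otimes\kappa)\to E_G(M\otimes\kappa)$ is an equivalence.
\end{lemma}

\begin{proof}
The condition is sufficient because $\kappa_j$ lies in the thick subcategory generated by $\kappa$. It is necessary because $M\otimes\kappa$ lies in the thick subcategory generated by $M$, and by \eqref{eq:pro} the map in question is $\theta$ for $M\otimes\kappa$.
\end{proof}

\begin{lemma}\label{lem:flag}
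Every $M$ is a retract of $M\otimes U_G(G/B)$.
\end{lemma}

\begin{proof}
Since $\mathbf R\Gamma(G/B,\cO)=k$, push-forward along $BB\to BG$ is left inverse to pull-back.
\end{proof}

\begin{lemma}\label{lem:local}
It suffices to prove Theorem \ref{thm:main}(ii)-(iii) for projective-over-affine $X$.
\end{lemma}

\begin{proof}
Let $X\to Y$ be as in the definition. The functor $\cC\mapsto\Phi_E(U(\perf([X/G])\otimes_{\perf(Y)}\cC))$ on $\perf(Y)$-linear categories turns short exact sequences into cofiber sequences. Hence $Y'\mapsto\Phi_E(X\times_YY')$ is a Nisnevich sheaf \cite[App.~A]{CMNN}. Now use an affine Nisnevich cover of $Y$; its \v Cech nerve is affine.
\end{proof}

\subsection{Motives over the maximal torus}
The next lemma is the twisted form of Bass' fundamental theorem. We use it in the style of the nilpotence arguments of \cite{MNN}.

\begin{lemma}\label{lem:bass}
Let $\cL$ be a line bundle on a perfect stack $\cY$, with associated $\bbG_m$-torsor $\cY^\circ$. Then $\cofib(1-[\cL])$ is a retract of $U(\cY^\circ)$ in $\NMot(\cY)$.
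\end{lemma}

\begin{proof}
The bundle $\bbP(\cO\oplus\cL)$ is the union of two line bundles $\cY_+$ and $\cY_-$ meeting in $\cY^\circ$. Its motive is $\one\oplus\one$, with basis $\cO$ and $\cO(-1)$. The line bundle $\cO(-1)$ restricts to $\cO$ on $\cY_+$ and to $\cL$ on $\cY_-$. By Mayer-Vietoris, $U(\cY^\circ)$ is the cofiber of a composite
\[
\one\oplus\one\too\one\oplus\one\too U(\cY_+)\oplus U(\cY_-).
\]
The first map has matrix $\left(\begin{smallmatrix}1&1\\1&[\cL]\end{smallmatrix}\right)$, so its cofiber is $\cofib(1-[\cL])$. The second map is split by the zero sections.
\end{proof}

\begin{proposition}\label{prop:torus}
If $M$ is a module over $U_G(G/T)$, then $\Phi_E(M)=0$.
\end{proposition}

\begin{proof}
Consider those $N$ for which $E(M\otimes N)\to E_G(M\otimes N)$ is an equivalence. They form a thick subcategory. It contains $A$, because $A\otimes A^{\otimes(\bullet+1)}$ is split. Since $M$ is a retract of $M\otimes U_G(G/T)$, Lemma \ref{lem:criterion} reduces us to showing that $U_G(G/T)\otimes\kappa$ lies in the thick subcategory generated by $A$.

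We work in $\NMot(BT)$. Let $t_1,\dots,t_n$ be the standard characters and put $y_i:=1-t_i$. The map $\Spec k\to BT$ is the fiber product of the torsors of the $t_i$. By Lemma \ref{lem:bass}, $\kappa_1(y)$ is a retract of $U(\Spec k)$. Next, $\prod_l(u-t_l)\equiv(u-1)^n$ modulo $IR(T)$, so $y_i^n\in IR(T)$. Hence the $y_i$ act nilpotently on $\kappa$, and $\kappa$ is a retract of $\kappa\otimes\kappa_j(y)$ for large $j$. It follows that $\kappa$ lies in the thick subcategory generated by $U(\Spec k)$. The forgetful functor to $\NMot(BG)$ sends these two objects to $U_G(G/T)\otimes\kappa$ and $A$.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $L$ be a reductive group, $\Omega$ an affine $L$-scheme of finite type, and $[\Omega/L]\to BG$ a map which factors through $BB$. Then $\Phi_E$ vanishes on all modules over $U([\Omega/L])$.
\end{corollary}

\begin{proof}
Flags of vector bundles on $[\Omega/L]$ split, so the map factors through $BT$.
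\end{proof}

\begin{remark}[Split tori]\label{rk:torus}
Let $T$ be a split torus over an arbitrary field. Lemmas \ref{lem:criterion} and \ref{lem:bass} apply in $\NMot(BT)$ with $A=U_T(T)$, and show in the same way that $\theta$ is an equivalence for all $M$ and $E$. This recovers items (i) and (ii) of the main theorem of \cite{TV} in every characteristic.
\end{remark}

\section{Proof of Theorem \ref{thm:main}(i)}

\begin{proposition}\label{prop:affine}
Let $H$ be a linear algebraic group acting on $\bbA^1$ by affine transformations, and put $\cT:=[\bbA^1/H]$. Let $\Psi\colon\NMot(BH)\to\cD$ be an exact functor which inverts $U(\cC)\to U(\cC[t])$ for every $\perf(BH)$-linear $\cC$. Then $\Psi(\one)\to\Psi(U(\cT))$ is an equivalence.
\end{proposition}

\begin{proof}
We first show that this map is a split monomorphism. Let $p\colon\cP:=[\bbP^1/H]\to BH$. We have a cofiber sequence
\[
U(\cP)_\infty\too U(\cP)\too U(\cT).
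\]
Let $\cL$ be the equivariant line bundle of degree $-1$ on $\bbP^1$ with trivial $H$-action on its fiber at $\infty$. Put
\[
\rho:=p_*-p_*(\cL\otimes-)\colon U(\cP)\too\one.
\]
Since $p_*\cO=\cO$ and $p_*\cL=0$, we have $\rho\circ p^*=\mathrm{id}$. It therefore suffices to show that $\Psi(\rho)$ vanishes on $\Psi(U(\cP)_\infty)$, for then it factors through $\Psi(U(\cT))$.

Let $z$ be a coordinate at $\infty$. On the formal neighborhood of $\infty$, the bundle $\cL$ is described by a cocycle $c\in1+z\,\cO(H)[[z]]$. As $k$ has characteristic zero, we can form the cocycle
\[
c^t:=\exp(t\log c)\in1+z\,\cO(H)[t][[z]].
\]
It defines an equivariant line bundle $\cL^t$ on the formal neighborhood of $\infty\times\bbA^1$ in $\bbP^1\times\bbA^1$. Complexes supported on $\infty\times\bbA^1$ can be tensored with $\cL^t$. We obtain a $\perf(BH)$-linear functor
\[
\perf(\cP)_\infty\too\perf(\cP\times\bbA^1)_{\infty\times\bbA^1}\simeq\perf(\cP)_\infty[t],\qquad \cF\mapsto\cF[t]\otimes\cL^t.
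\]
Its values at $t=0$ and $t=1$ are the identity and $\cL\otimes-$. By the hypothesis on $\Psi$, these two functors induce the same endomorphism of $\Psi(U(\cP)_\infty)$. This gives the splitting.

Now let $N$ be the cofiber of $\one\to U(\cT)$. The functor $\Psi(-\otimes N)$ satisfies the same hypothesis as $\Psi$. Hence $\Psi(N)$ is a retract of $\Psi(U(\cT)\otimes N)$, which is the cofiber of $\Psi(U(\cT))\to\Psi(U(\cT\times_{BH}\cT))$. The projection $\cT\times_{BH}\cT\to\cT$ is a line bundle, with the diagonal as zero section. Scaling its fibers is an $\bbA^1$-homotopy over $BH$, so this cofiber vanishes.
\end{proof}

Choose subgroups $T=H_0\subset H_1\subset\dots\subset H_r=B$, where $H_i$ is generated by $T$ and an $i$-dimensional normal unipotent subgroup of $B$. Then $H_i/H_{i-1}$ is an affine line on which $H_i$ acts by affine transformations, with quotient stack $BH_{i-1}$.

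Let $M=U_G(X)$. The functor $\Psi(N):=\Phi_E(M\otimes N)$ on $\NMot(BH_i)$ satisfies the hypothesis of Proposition \ref{prop:affine}. Indeed, $M$ and $A$ are motives of categories, and $\kappa_j$ is a finite colimit of copies of $\one$. Therefore
\[
\Phi_E(M\otimes U_G(G/B))\simeq\Phi_E(M\otimes U_G(G/T)).
\]
The right-hand side vanishes by Proposition \ref{prop:torus}, and $\Phi_E(M)$ is a retract of the left-hand side by Lemma \ref{lem:flag}. This proves item (i). \qed

\section{Motives with support on an attracting locus}

The following result comes from Halpern-Leistner's semi-orthogonal decompositions \cite{HL}; see also \cite[\S1.1]{HLP}. We include the proof, in the form that we need. Our convention is that tangent vectors contracted by $\lambda(t)$ as $t\to0$ have positive weights, so that the dual functions have negative weights.

\begin{proposition}\label{prop:weights}
Let $P=P^u\rtimes L$, with $P^u$ unipotent and $L$ reductive. Let $\lambda$ be a central cocharacter of $L$ with positive weights on $\fu:=\mathrm{Lie}(P^u)$. Let $q\colon Y\to Z$ be an equivariant affine map of smooth $P$-quasi-projective schemes, where $P^u$ and $\lambda$ act trivially on $Z$. Assume that $q_*\cO_Y$ has weights $\leq0$ and weight zero part $\cO_Z$, so that $Z=Y^\lambda$. Write $\pi\colon\cS:=[Y/P]\to\cZ:=[Z/L]$.

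Let $i\colon\cS\to\cV$ be a closed immersion into a smooth quotient stack, whose normal bundle $\cN$ has negative weights along $Z$. Then $i_*\pi^*\colon\perf(\cZ)\to\perf(\cV)_\cS$ becomes an equivalence in $\NMot(k)$.
\end{proposition}

\begin{proof}
The category $\perf(\cZ)$ is the direct sum of its weight subcategories $\perf(\cZ)_w$, for $w\in\bbZ$. Given $\cF\in\perf(\cZ)_w$ and $\cF'\in\perf(\cZ)_{w'}$, the complex $\RHom(i_*\pi^*\cF,i_*\pi^*\cF')$ has a finite filtration with subquotients
\[
\RHom_\cZ(\cF,\cF'\otimes\pi_*\Lambda^a\cN)[-a],\qquad a\geq0.
\]
The derived push-forward $\pi_*\Lambda^a\cN$ is the Chevalley-Eilenberg complex $\Lambda^\bullet\fu^\vee\otimes q_*\Lambda^a\cN$. It has negative weights for $a>0$. For $a=0$ it is the sum of $\cO_Z$ and a complex with negative weights. Hence, for $w'\leq w$, the functor $i_*\pi^*$ induces an equivalence on $\RHom(\cF,\cF')$. In other words, it embeds the $\perf(\cZ)_w$ as semi-orthogonal subcategories.

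These subcategories generate. Since $\cV$ and $\cS$ are smooth, $\perf(\cV)_\cS$ is generated by $i_*\perf(\cS)$. In turn, $\perf(\cS)$ is generated by $\pi^*\perf(\cZ)$, because $q$ is affine and every representation of $P$ is an iterated extension of representations of $L$. Finally, $U$ sends finite semi-orthogonal decompositions to direct sums and preserves filtered colimits.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}

By Lemmas \ref{lem:local} and \ref{lem:flag}, we may assume that $X$ is smooth and projective-over-affine, and then replace it by $X\times G/B$. Thus $[X/G]\to BG$ factors through $BB$.

\subsection*{Step I: stratification}
We use the Kempf-Ness stratification; see \cite[\S\S12--13]{Kirwan}, \cite[\S2.1]{HL} and \cite[\S1.1]{HLP}. It is built from cocharacters and weights of the split torus $T$, so it is defined over $k$. It provides $G$-stable open subschemes $X_0\subset X_1\subset\dots\subset X_l=X$ with the following properties.
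\begin{itemize}
\item[(a)] The semistable locus $X_0$ is a finite union of $G$-stable affine open subschemes.
\item[(b)] For each $i\geq1$ there is a cocharacter $\lambda$, with parabolic subgroup $P$ and centralizer $L$, and an $L$-stable open subscheme $Z\subset X^\lambda$. The smooth scheme $Y:=\{x\mid\lim_{t\to0}\lambda(t)x\in Z\}$ is $P$-stable, and $G\times^PY\to X_i$ is a closed immersion with image $S:=X_i\setminus X_{i-1}$.
\item[(c)] $Z$ is the $L$-semistable locus of a union of connected components of $X^\lambda$, for a power of $\cO(1)$ twisted by a character of $L$.
\end{itemize}
The intersection of two $G$-stable affine open subschemes is affine. Hence (a), Mayer-Vietoris and Corollary \ref{cor:torus} give $\Phi_E(X_0)=0$. It remains to prove that $\Phi_E(U_G(X_i)_S)=0$ for each $i$.

By (c), $Z$ is a finite union of non-vanishing loci of $L$-semi-invariant sections of powers of $\cO(1)$ on $X^\lambda$; here we extend sections by zero to the other components. By Serre vanishing and the reductivity of $L$, a power of each section lifts to a semi-invariant section on $X$. So $Z$ is a finite union of subschemes $\Omega^\lambda$, with $\Omega\subset X$ an $L$-stable affine open subscheme. Intersections of such subschemes have the same form.

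An $L$-stable open subscheme of $Z$ determines a $G$-stable open subscheme of $S$. By Mayer-Vietoris with supports, we may therefore assume that $Z=\Omega^\lambda$. Then $Y$ is the closed subscheme of $\Omega$ cut out by the functions of positive weight, and $S=G\times^PY$ is closed in a $G$-stable open subscheme $X^\circ\subset X$. We must show that the defect of $M:=U_G(X^\circ)_S$ vanishes.

\subsection*{Step II: a smooth chart}
The next lemma is an explicit instance of the local structure theorem of \cite{AHHLR}.

\begin{lemma}\label{lem:chart}
There is an $L$-stable locally closed subscheme $\Sigma\subset\Omega\cap X^\circ$ such that the action map $f\colon G\times^L\Sigma\to X^\circ$ is smooth and $\Sigma\cap S=Y$.
\end{lemma}

\begin{proof}
Let $\fu^-$ be the negative weight part of $\mathrm{Lie}(G)$, and let $J\subset\cO(\Omega)$ be the ideal of $Z$. Since $G\times^PY\to X$ is an immersion, the infinitesimal action embeds $\fu^-\otimes\cO_Z$ as a subbundle of the normal bundle of $Z$ in $\Omega$. Dually, we have an $L$-equivariant surjection $J\to(\fu^-)^\vee\otimes\cO(Z)$. By reductivity, $(\fu^-)^\vee\otimes1$ lifts equivariantly to $J$. This gives an $L$-equivariant map $\varphi\colon\Omega\to\fu^-$ with
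\[
d\varphi_z(\xi\cdot z)=\xi\qquad\text{for all }z\in Z\text{ and }\xi\in\fu^-.
\]
The components of $\varphi$ have positive weights, so they vanish on $Y$.

At a point $z\in Z$, the scheme $\varphi^{-1}(0)$ is smooth and its tangent space is a complement to $\fu^-\cdot z$. Hence $G\times^L\varphi^{-1}(0)\to X$ is smooth at $(e,z)$. Let $\Sigma$ be the $L$-stable open subscheme of $\varphi^{-1}(0)\cap X^\circ$ corresponding to the smooth locus of this map. It contains $Z$, and therefore contains $Y$.

Since $f$ is smooth, $\Sigma\cap S$ is smooth and its codimension in $\Sigma$ is that of $S$ in $X$. Along $Y$, its dimension is therefore $\dim S-\dim\fu^-=\dim Y$. So the closed subscheme $Y$ of $\Sigma\cap S$ is also open. Remove from $\Sigma$ the closed $L$-stable subset $(\Sigma\cap S)\setminus Y$.
\end{proof}

\subsection*{Step III: descent}
Let $\widetilde X^\bullet$ be the \v Cech nerve of $f$, augmented by $\widetilde X^{-1}:=X^\circ$. The preimage of $S$ in $\widetilde X^m$ is
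\[
S^m=G\times^P\big(Y\times(P/L)^{m+1}\big).
\]
Put $M^m:=U_G(\widetilde X^m)_{S^m}$. We show that both sides of $\theta$ turn $M\to M^\bullet$ into a limit diagram.

Consider first the algebraic side. The scheme $P/L$ is an affine space on which $\lambda$ has positive weights. The normal bundle of $S^m$ is pulled back from that of $S$. The latter has negative weights along $Z$, because $T_zY$ is the whole part of $T_zX$ of weight $\geq0$. Hence Proposition \ref{prop:weights} applies to $[S^m/G]\subset[\widetilde X^m/G]$ for all $m\geq-1$, always with the same $\cZ=[Z/L]$. By flat base change, the functors $i_*\pi^*$ are compatible with pull-back along $\widetilde X^m\to X^\circ$. So $M\to M^m$ becomes an equivalence in $\NMot(k)$. The same then holds after tensoring with $\kappa_j$, and we obtain $E(M)^\wedge_I\simeq\Tot E(M^\bullet)^\wedge_I$.

Consider next the geometric side. For fixed $r\geq0$, the assignment
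\[
X''\longmapsto E\big(\perf(X''\times G^r)_{(X''\times_{X^\circ}S)\times G^r}\big)
\]
is a Nisnevich sheaf on smooth $X^\circ$-schemes of finite type. It vanishes on schemes lying over $X^\circ\setminus S$. The map $S^0\to S$ is a base change of $G/L\to G/P$, so it has Zariski-local sections. Thus the smooth map $\widetilde X^0\sqcup(X^\circ\setminus S)\to X^\circ$ is surjective on field-valued points, and it has Nisnevich-local sections. Descent along it gives
\[
E(M\otimes A^{\otimes(r+1)})\simeq\Tot E(M^\bullet\otimes A^{\otimes(r+1)}).
\]
Totalizing in $r$, we obtain $E_G(M)\simeq\Tot E_G(M^\bullet)$.

It follows that $\Phi_E(M)\simeq\Tot\Phi_E(M^\bullet)$. For $m\geq0$, the stack $[\widetilde X^m/G]$ maps to $[\Sigma/L]$ and hence to $[\Omega/L]$. The map $[\Omega/L]\to[X/G]\to BG$ factors through $BB$. So $\Phi_E(M^m)=0$ by Corollary \ref{cor:torus}. This proves item (ii). \qed

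\section{Proof of Theorem \ref{thm:main}(iii)}\label{sec:iii}

By Lemma \ref{lem:local}, we may assume that $X$ is closed in $\bbP(V)\times W$.

\subsection*{Step I: truncating invariants}
Let $E$ be truncating. By Theorem \ref{thm:cdh}, the functor $X\mapsto E([X/G])$ depends only on the reduced classical truncation of $X$, and it sends blow-up squares to cartesian squares. Applying this also to the schemes $X\times G^r$, we see that $X\mapsto\Phi_E(X)$ has the same two properties.

We argue by induction on $\dim X$, and may assume that $X$ is classical and reduced. There is a sequence of blow-ups with nowhere dense centers which ends in a smooth scheme and is functorial for smooth morphisms \cite[Thm.~1.2.1]{Temkin}. By functoriality the centers are $G$-stable, so all the schemes involved are projective-over-affine. The centers and the exceptional divisors have smaller dimension than $X$, so their defects vanish. Thus $\Phi_E(X)$ equals the defect of the resolution, which vanishes by item (ii).

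\subsection*{Step II: Hochschild homology}
Let $G$ act on itself by conjugation. We use the categorified Chern character \cite{HSS}, an exact symmetric monoidal functor
\[
\ch\colon\NMot(BG)\too\Dqc([G/G]).
\]
It sends the class of a representation to multiplication by its character. By its compatibility with push-forwards \cite{HSSS} (see also \cite{BFN}), we have
\[
HH(M)\simeq\ch(M)^G,\qquad\ch(U_G(X))\simeq\mathbf R\Gamma(\mathrm{Fix}(X),\cO).
\]
Here $\mathrm{Fix}(X)\to X\times G$ is the derived locus $\{(x,g)\mid gx=x\}$. In particular, $\ch(\kappa)$ is a Koszul complex supported on the unipotent elements of $G$. Let $\fm\subset\cO(G)$ be the ideal of the identity. Then $\ch(A)$ is the tensor product of $\cO(G)/\fm$ with the regular representation. Tensor products over $\cO(G)$ below are derived.

The next result is a form of the comparison with formal loop spaces in \cite{BN,Chen,EKS}.

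\begin{proposition}\label{prop:formal}
Let $Q$ be a complex of $k$-vector spaces and $E:=HH\otimes_kQ$. The fiber of $E(M)\to E_G(M)$ is $\lim_j(\ch(M)\otimes\fm^j\otimes_kQ)^G$.
\end{proposition}

\begin{proof}
Put $\Psi(\cF):=(\ch(M)\otimes\cF\otimes_kQ)^G$ and $\cA:=\ch(A)$. The $\cF$ for which $\Psi(\cF)\to\Tot\Psi(\cF\otimes\cA^{\otimes(\bullet+1)})$ is an equivalence form a thick subcategory. It contains the tensor product of $\cA$ with any representation. Since $\cO(G)/\fm$ is a retract of $\cA$, it contains every $\cO(G)/\fm^j$.

On the other hand, the tower $\{\fm^j\otimes\cA\}_j$ is pro-zero. Indeed, it is pushed forward from a tower of complexes of representations of $G$, whose homology is uniformly bounded and is pro-zero by the Artin-Rees lemma. A map of complexes of representations which vanishes on homology is null. Hence
\[
E_G(M)\simeq\lim_j\Tot\Psi\big(\cO(G)/\fm^j\otimes\cA^{\otimes(\bullet+1)}\big)\simeq\lim_j\Psi(\cO(G)/\fm^j).\qedhere
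\]
\end{proof}

\begin{lemma}\label{lem:invariants}
Let $N$ be a finitely generated equivariant $\cO(W\times G)$-module supported on the set of pairs $(w,g)$ with $gw=w$ and $g$ unipotent. Then $(\fm^sN)^G=0$ for $s\gg0$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $R$ be the quotient of $\cO(W\times G)$ by the annihilator of $N$. Suppose that the orbit of $(w,g)\in\Spec R$ is closed. By Matsushima's theorem, its stabilizer is reductive. The element $g$ is a central unipotent element of this stabilizer, so $g=e$.

Consequently, an invariant element of $\fm R$ vanishes on all closed orbits. It then vanishes on all orbits, so it is nilpotent. The Rees algebra $\bigoplus_s\fm^sR$ is finitely generated. By Hilbert's theorem, $\bigoplus_s(\fm^sR)^G$ is a finitely generated graded algebra, and $\bigoplus_s(\fm^sN)^G$ is a finitely generated module over it. The algebra generators of positive degree are nilpotent, so the module vanishes in large degrees.
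\end{proof}

Put $\cF:=\ch(U_G(X)\otimes\kappa)$. We claim that
\begin{equation}\label{eq:prozero}
\text{for every $i$, the tower $\{H_i(\cF\otimes\fm^j)^G\}_j$ is pro-zero.}
\end{equation}
The map $\mathrm{Fix}(X)\to W\times G$ is proper on classical truncations, and $\mathrm{Fix}(X)$ has coherent homotopy sheaves. So $\cF$ is a complex of equivariant $\cO(W\times G)$-modules whose homology is finitely generated, vanishes in very negative degrees, and has the support required in Lemma \ref{lem:invariants}.

Forgetting equivariance, represent $\cF$ by a complex $F_\bullet$ of finite free modules which vanishes in very negative degrees. Then $\cF\otimes\fm^j$ is represented by $\fm^jF_\bullet$. Fix $i$ and $j$, and put $N:=H_i(\fm^jF_\bullet)$. By Lemma \ref{lem:invariants}, there is an $s$ with $(\fm^sN)^G=0$. Apply the Artin-Rees lemma to the submodule of cycles in $\fm^jF_i$. It shows that, for $j'\gg0$, the image of $H_i(\fm^{j'}F_\bullet)$ in $N$ lies in $\fm^sN$. This proves \eqref{eq:prozero}.

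Lemma \ref{lem:criterion}, Proposition \ref{prop:formal} and the Milnor sequence now give $\Phi_E(X)=0$ for $E=HH\otimes_kQ$, with $Q$ any vector space.

We pass from $k$ to $\bbQ$. Put
\[
E_s:=HH(-/\bbQ)\otimes_{HH(k/\bbQ)}\tau_{\leq s}HH(k/\bbQ).
\]
This is a finite extension of the invariants $HH\otimes_k\Omega^i_{k/\bbQ}[i]$, so $\Phi_{E_s}(X)=0$. For $\cX=[(X\times G^r)/G]$, the complex $HH(\cX/\bbQ)$ is the cohomology of the structure sheaf of the loop space of $\cX$ over $\bbQ$ \cite{BFN}. This loop space is affine over $\cX$, which has finite cohomological dimension. So $HH(\cX/\bbQ)$ vanishes in very negative degrees, and it agrees with $\lim_sE_s(\cX)$. Hence the defect of $X$ vanishes for $HH(-/\bbQ)$.

\subsection*{Step III: cyclic homology and $K$-theory}
Work relative to $k$ or to $\bbQ$. The defect commutes with limits in $E$, so it vanishes for $HC^-=HH^{hS^1}$. It vanishes for $HP$ by item (i), and hence for $HC$ by the cofiber sequence $HC[1]\to HC^-\to HP$.

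On $\bbQ$-linear categories we have $TC\simeq HC^-(-/\bbQ)$ \cite{NS}. By the Dundas-Goodwillie-McCarthy theorem \cite{DGM}, the fiber of $K\to HC^-(-/\bbQ)$ is therefore truncating. Its defect vanishes by Step I, and so $\Phi_K(X)=0$. This proves item (iii). \qed

\section{Proof of Theorem \ref{thm:classical}}

Let $T\subset B\subset G$ be a split maximal torus and a Borel subgroup. Choose a regular dominant cocharacter $\lambda$ with $X^\lambda=X^T$. By Bia\l ynicki-Birula \cite{BB}, the connected components $Z_0,\dots,Z_l$ of $X^T$ can be ordered so that their attracting loci $q_i\colon Y_i\to Z_i$ have closed unions $X_i:=Y_0\cup\dots\cup Y_i$. Each $Y_i$ is $B$-stable, and $q_i$ is $B$-invariant. Proposition \ref{prop:weights} applies to $[Y_i/B]\subset[(X\setminus X_{i-1})/B]$, with $P=B$ and $L=T$.

The structure sheaf of the closure of the graph of $q_i$ in $Z_i\times X$ is the kernel of a functor
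\[
\perf(Z_i\times BT)\too\perf([X/B])_{X_i}.
\]
This functor is $\perf(BT)$-linear, where $\perf(BT)$ acts on the target through $B\to T$. Its restriction to $X\setminus X_{i-1}$ is the functor of Proposition \ref{prop:weights}. By induction on $i$, we obtain a morphism $U(X^T\times BT)\to U([X/B])$ in $\NMot(BT)$ which becomes an equivalence in $\NMot(k)$.

Given a relative motive $M$ and a sequence $y$, consider the following condition:
\begin{equation}\label{eq:star}
\{\pi_{o,m}E(M)/(y_1^j,\dots,y_r^j)\}_j\too\{\pi_{o,m}E(M\otimes\kappa_j(y))\}_j\quad\text{is a pro-isomorphism for all $o$ and $m$.}
\end{equation}
It depends only on the radical of $(y)$, and it passes to retracts. By the Milnor sequence, it implies that $\pi_{o,m}$ of the derived completion of $E(M)$ is the classical completion of $\pi_{o,m}E(M)$.

Take $y_i=1-t_i$, for a basis $t_1,\dots,t_r$ of the characters of $T$. In $\NMot(k)$ we have $U(X^T\times BT)\simeq U(X^T)\otimes U(B\bbG_m)^{\otimes r}$, and $y_i$ acts on the $i^{\mathrm{th}}$ factor $U(B\bbG_m)\simeq\one\otimes_\bbZ\bbZ[t_i^{\pm1}]$. Multiplication by $y_i^j$ is a split monomorphism of this factor. Hence \eqref{eq:star} holds for $U(X^T\times BT)$, and therefore for $U([X/B])$.

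The ideals $(y)$ and $I_GR(T)$ of $R(T)=K_0(BB)$ have the same radical \cite[Cor.~6.1]{EG}. Moreover, $U_G(X)$ is a retract of $U([X/B])$ in $\NMot(BG)$, by the proof of Lemma \ref{lem:flag}. So \eqref{eq:star} holds for $U_G(X)$ and generators of $I_G$. We conclude by Theorem \ref{thm:main}(ii). \qed

\section{Proof of Theorem \ref{thm:sharp}}

\subsection*{Proof of item (i)}
Put $V:=\mathrm{End}(k^2)$. The complex $\ch(U_G(X))$ is the normalized Hochschild complex of $k\oplus V$, twisted by the universal element $g\in G$. It is the direct sum of $\cO(G)$ and of the two-term complexes
\[
C_m\colon\ V^{\otimes m}\otimes\cO(G)\too V^{\otimes m}\otimes\cO(G),\qquad m\geq1,
\]
placed in degrees $m$ and $m-1$. The differential is
\[
v_1\otimes\dots\otimes v_m\longmapsto v_1\otimes\dots\otimes v_m+(-1)^m\,g(v_m)\otimes v_1\otimes\dots\otimes v_{m-1}.
\]
The matrix $g-1$ is fixed by conjugation by $g$. So, for odd $m$, the element $z_m:=(g-1)^{\otimes m}$ is a $G$-invariant cycle of degree $m$ in $\fm^mC_m$.

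Put $\cF:=\ch(U_G(X)\otimes\kappa)$. The class of $z_m$ in $H_m(\cF)^G$ is nonzero. To see this, take the fiber at a unipotent element $u\neq1$. The Koszul differentials of $\ch(\kappa)$ vanish there, so the fiber of $C_m$ is a direct summand of the fiber of $\cF$. The element $(u-1)^{\otimes m}$ is nonzero and lies in the top degree of this summand.

By Lemma \ref{lem:criterion}, Proposition \ref{prop:formal} and the Milnor sequence, it suffices to show that $\lim^1_jN_j\neq0$, where
\[
N_j:=\textstyle\bigoplus_{m\text{ odd}}H_m(\cF\otimes\fm^j)^G.
\]
Let $N'_j\subset N_0$ be the image of $N_j$. Then $\lim^1_jN_j$ surjects onto $\lim^1_jN'_j$, which is the cokernel of $N_0\to\lim_jN_0/N'_j$. Since $z_m\in N'_m$, the series $\sum z_m$ over odd $m\geq1$ defines an element of this limit. By \eqref{eq:prozero}, the degree $m$ part of $N'_j$ vanishes for $j\gg0$. Hence the element has a well-defined component in each degree $m$, namely $z_m$. Infinitely many components are nonzero, so it does not come from the direct sum $N_0$.

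\subsection*{Proof of item (ii)}
In both cases the quotient stack is $B\bbG_a$, with the same map to $B\GL_2$. Since $R(\bbG_a)=\bbZ$, completion has no effect. The loop space is $\bbA^1\times B\bbG_a$, so $HH(B\bbG_a)\simeq k[t]\otimes H^*(\bbG_a,k)$. By Proposition \ref{prop:formal}, the Borel construction is the cohomology of the completion of the loop space along $t=0$, namely $k[[t]]\otimes H^*(\bbG_a,k)$. In degree zero, $\theta$ is the inclusion $k[t]\subset k[[t]]$. \qed

\appendix

\section{Truncating invariants of quotient stacks}

The following descent result is known; see L\"owit \cite[App.~B]{Lowit} and the references therein. We give a direct proof. It rests on an algebraic analogue of the Bernstein-Zelevinsky filtration for the mirabolic group, and then follows Land-Tamme \cite{LT}.

\begin{theorem}\label{thm:cdh}
Let $G=\GL_n$, let $X$ be a projective-over-affine $G$-space, and let $E$ be a truncating invariant.
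\begin{itemize}
\item[(i)] The map $E([X/G])\to E([X_{\mathrm{red}}/G])$ is an equivalence, where $X_{\mathrm{red}}$ is the reduced classical truncation.
\item[(ii)] If $X$ is classical, then $E([-/G])$ sends the blow-up square of any $G$-stable closed subscheme of $X$ to a cartesian square.
\end{itemize}
\end{theorem}

Let $P_r\subset\GL_r$ be the stabilizer of a nonzero vector, so that $BP_r=[(\bbA^r\setminus\{0\})/\GL_r]$. Put
\[
\cC_0:=0,\qquad\cC_r:=\perf(BP_r),\qquad\cD_r:=\perf([\bbA^r/\GL_r]).
\]
We have $P_{r+1}=(k^r)^\vee\rtimes\GL_r$. In characteristic zero, a representation of $P_{r+1}$ is therefore the same as a $\GL_r$-equivariant $\cO(\bbA^r)$-module supported at the origin. This gives short exact sequences of $\perf(B\GL_r)$-linear categories
\begin{equation}\label{eq:mirabolic}
0\too\cC_{r+1}\too\cD_r\too\cC_r\too0.
\end{equation}

\begin{lemma}\label{lem:mirabolic}
Fix $d\geq1$. For $r<d$, the sequences \eqref{eq:mirabolic} can be made $\perf(BP_d)$-linear, compatibly and with the standard action on $\cC_d$. Moreover, for vector bundles $a,b\in\cD_r$, the functor $\RHom(a,-\otimes b)\colon\Dqc(BP_d)\to\cD(k)$ is $t$-exact.
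\end{lemma}

\begin{proof}
Local cohomology at the origin is a functor $\Gamma_0\colon\cD_r\to\mathrm{Ind}(\cC_{r+1})$ which extends the inclusion of $\cC_{r+1}$. It is fully faithful. Indeed, if $J$ is the ideal of the origin, then $\RHom(\Gamma_0a,\Gamma_0b)\simeq\lim_s\RHom(a,b\otimes\cO/J^s)$. The weights of the center of $\GL_r$ show that $\RHom(a,b\otimes J^s)=0$ for $s\gg0$.

We argue by descending induction on $r$. Suppose that $\perf(BP_d)$ acts on $\cC_{r+1}$, and that each finite-dimensional representation acts by an iterated extension of functors $V'\otimes-$, with $V'$ a finite-dimensional representation of $P_{r+1}$. Refining the extension, we may take the $V'$ to be representations of $\GL_r$. The action extends to $\mathrm{Ind}(\cC_{r+1})$. It preserves the thick subcategory $\cD_r$, because the functors $V'\otimes-$ do. It therefore descends to the quotient $\cC_r$, where it satisfies the induction hypothesis.

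By this description, a finite-dimensional representation of $P_d$ sends a vector bundle $b$ to a vector bundle. So $\RHom(a,-\otimes b)$ sends finite-dimensional representations to complexes concentrated in degree zero. As it preserves colimits, it is $t$-exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cdh}]
Composing with mapping spectra, we may assume that $E$ takes values in spectra. Let $X\subset\bbP(V)\times W$. After enlarging $V$, we may assume that $G\times\bbG_m$ embeds in $\GL(V)=\GL_d$. The quotient $\GL_d/(G\times\bbG_m)$ is affine, so the composite $[X/G]\to[\bbP(V)/G]\to BP_d$ is affine. Thus $[X/G]$ is the relative spectrum of a connective algebra $\cA$ in $\Dqc(BP_d)$.

Tensor the sequences \eqref{eq:mirabolic} with $\perf([X/G])$ over $\perf(BP_d)$. We obtain a finite filtration of $E([X/G])$, natural in $\cA$, whose subquotients are shifts of the objects $E(\cC_r(\cA))$. Here $\cC_r(\cA)$ is the dg category whose objects are the vector bundles $a\in\cD_r$ and whose morphism complexes are $\RHom(a,\cA\otimes b)$.

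Let $\Lambda_r(\cA)$ be the dg algebra obtained by adjoining a unit to the direct sum of these morphism complexes. Then $\perf(\cC_r(\cA))\to\perf(\Lambda_r(\cA))\to\perf(k)$ is a short exact sequence. By Lemma \ref{lem:mirabolic}, $\Lambda_r(\cA)$ is connective and $H_0\Lambda_r(\cA)=\Lambda_r(H_0\cA)$. By the same lemma, on discrete algebras $\Lambda_r$ preserves surjections with nilpotent kernel and cartesian squares of surjections. Truncating invariants are nil-invariant and satisfy Milnor excision \cite[Cors.~3.5 and 3.6]{LT}. This proves item (i). It also shows that $E([-/G])$ has Mayer-Vietoris squares for covers by two $G$-stable closed subschemes.

For item (ii), let $Z\subset X$ be the center. For $e\gg0$, its ideal is generated by a finite-dimensional $G$-stable space of sections of $\cO(e)$. Hence $Z$ is the zero locus of a section of an equivariant vector bundle. Let $\widetilde Z$ be the derived zero locus, and let $\widetilde X$ be the derived blow-up of $X$ along $\widetilde Z$, with exceptional divisor $\widetilde D$. These are projective-over-affine $G$-spaces, and $E([-/G])$ sends the derived blow-up square to a cartesian square \cite[Thm.~A]{Khan}.

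The classical blow-up $X'$ is closed in $\widetilde X$. Set-theoretically, $\widetilde X=X'\cup\widetilde D$, and $X'\cap\widetilde D$ is the classical exceptional divisor $D'$. By item (i) and Mayer-Vietoris for closed covers, the restriction maps of $E([-/G])$ along $Z\subset X$, $\widetilde D\subset\widetilde X$ and $D'\subset X'$ all have the same fiber.
\end{proof}

\end{document}
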